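\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Log}{\mathrm{Log}}

\title{A short proof of admissibility of generalized Bayes estimators
for spherically symmetric and other location families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maruyama and Takemura on
admissibility of generalized Bayes estimators of a location vector under
quadratic loss. The improper prior is approximated by proper priors whose
posterior second moments are uniformly bounded, and the Cauchy--Schwarz
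inequality then controls the difference of Bayes risks. No asymptotic
expansion, integration by parts or theory of regularly varying functions
is needed. The proof also removes several assumptions, including symmetry
of the sampling density. In particular, for $p\ge3$ the harmonic prior
gives an admissible estimator for every multivariate $t$ distribution with
finite variance.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $X$ be a random vector in $\R^p$ with density $f(x-\theta)$, where $f$
is known and $\theta$ is to be estimated under the loss
$\|\delta-\theta\|_Q^2=(\delta-\theta)'Q(\delta-\theta)$, with $Q$ positive
definite. The case of main interest is a spherically symmetric $f$. For
$p\ge3$ the usual estimator $X$ is then inadmissible under mild conditions
\citep{Stein1956,Brown1966}, and one looks for admissible estimators among
the generalized Bayes estimators
\begin{equation}
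\label{eq:bayes}
\delta_g(x)=\frac{\int\theta f(x-\theta)g(\theta)\,d\theta}{m(g|x)},
\qquad m(g|x)=\int f(x-\theta)g(\theta)\,d\theta ,
\end{equation}
with an improper prior density $g$.

For normal $f$, \citet{Brown1971} related admissibility of $\delta_g$ to
recurrence of a diffusion and obtained an integral test for spherically
symmetric priors. \citet{BH1982} gave an elementary proof for a smaller
class of priors by the method of \citet{Blyth1951}, and \citet{MS2021} gave
a direct proof for a class of normal scale mixture priors reaching the
boundary of admissibility. Without normality, the flat prior in dimensions
one and two was treated by \citet{Stein1959}, \citet{JS1961} and
\citet{Eaton2001}.

For general spherically symmetric $f$, \citet[Theorem 3.1]{MT2006} proved
admissibility for a class of priors that contains the harmonic prior
$\|\theta\|^{2-p}$ and priors heavier by logarithmic factors. Their proof
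builds approximating priors from a regularly varying function, integrates
by parts, derives asymptotic formulas with error terms for seven
convolutions, and distinguishes two cases according to the tail of $g$.
\citet{Maruyama2009} continued this line with a sequence adapted to the
target prior, and obtained a condition of Brown's type. In this paper we
prove the theorem of Maruyama and Takemura, in a stronger form, without any
of the four steps just listed.

In Section \ref{sec:prelim}, we construct the proper priors and show that
their posterior second moments are uniformly bounded. In Section
\ref{sec:adm}, we prove admissibility under an integral condition on the
prior. Both parts of the theorem of Maruyama and Takemura are recovered as
Corollary \ref{cor:MT}.

Several ingredients come from earlier work. We use Blyth's method with
priors of the form $gh^2$, as did \citet{BH1982}. The integral condition
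and the function $u$ in \eqref{eq:u} are those of \citet{Brown1971}.
Bounding the difference of Bayes risks by a quadratic form in $h$ through
the Cauchy--Schwarz inequality goes back to \citet{Stein1959} and
\citet{JS1961}, and was developed in general by
\citet{Eaton1992,Eaton2001}. Lemma \ref{lem:cs} is a version of the
familiar bound on a difference of two means by second moments and the
Hellinger distance; see for example \citet[Section 6]{Stuart2010}.

The simplification comes from the way these are combined. In the form used
by \citet{Eaton2001}, the squared increment of $h$ is weighted by the
squared increment of $\theta$, so that estimating it by the gradient of $h$
calls for four moments. We put the two increments in different factors of
the Cauchy--Schwarz inequality. Each factor then needs only two moments,
but one of them is a posterior moment under $gh^2$, which has to be bounded
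uniformly in $h$. We achieve this by following Brown's function only until
$gh^2$ is about to fall faster than a fixed integrable power, and
continuing with that power.

\section{Preliminaries}
\label{sec:prelim}
Write $Z=X-\theta$, so that $Z$ has density $f$. We make the following
assumptions on $f$, on the prior density $g$, and on a function $G$
describing the tail of $g$.
\begin{description}
\item[A1] There exist $s>2$, $L>0$ and $r_0>0$ such that
$f(z)\le L\|z\|^{-p-s}$ for $\|z\|\ge r_0$.
\item[A2] $G$ is positive and continuously differentiable on
$[r_0,\infty)$, and there
\[
2-p-s<t_1\le \eta G'(\eta)/G(\eta)\le t_2<s-2
\]
for some constants $t_1,t_2$.
\item[A3] $g$ is nonnegative and locally integrable, $m(g|x)>0$ for all
$x$, and $g(\theta)/G(\|\theta\|)$ lies between two positive constants for
$\|\theta\|\ge r_0$.
\item[A4] $\int_{r_0}^\infty\{\eta^{p-1}G(\eta)\}^{-1}d\eta=\infty$.
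\end{description}
Positivity of $m(g|x)$ is needed for \eqref{eq:bayes} to make sense, and is
automatic if $g>0$ almost everywhere. By {\bf A1}, $E\|Z\|^2<\infty$. The
assumptions persist when $r_0$ is increased, so we suppose that $r_0\ge1$
and $P(\|Z\|\le r_0)\ge1/2$. Put
\[
\rho=2r_0,\qquad a=p+s-2,\qquad b=\max(t_2,0).
\]
Then $a+t_1>0$, $a-b>p$, and $\|z\|^2f(z)\le L\|z\|^{-a}$ for
$\|z\|\ge r_0$. The letter $C$ denotes positive constants, varying from
place to place, which never depend on the variables $h$, $x$, $\theta$, $t$
and $\epsilon$ below.

\subsection{A family of proper priors}
Let $\cH$ be the class of continuous, piecewise continuously
differentiable, nonincreasing functions $h:[0,\infty)\to(0,1]$ such that
$h=1$ on $[0,\rho]$ and $\eta^aG(\eta)h^2(\eta)$ is nondecreasing on
$[r_0,\infty)$. It contains $h\equiv1$, because $a+t_1>0$. For $h\in\cH$
write
\[
G_h(\eta)=G(\eta)h^2(\eta),\qquad g_h(\theta)=g(\theta)h^2(\|\theta\|).
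\]
By this definition and {\bf A2},
\begin{equation}
\label{eq:mono}
\eta^aG_h(\eta)\text{ is nondecreasing and }
\eta^{-b}G_h(\eta)\text{ is nonincreasing on }[r_0,\infty).
\end{equation}
In particular $G_h(\eta)\ge G(r_0)r_0^a\eta^{-a}$. Hence there is $c_*>0$
such that, for all $h\in\cH$,
\begin{equation}
\label{eq:minorant}
g_h(\theta)\ge g_*(\theta):=\min\{g(\theta),\,c_*(1+\|\theta\|)^{-a}\}.
\end{equation}
The function $m(g_*|x)$ is continuous, being the convolution of an
integrable function with a bounded one. It is positive, because $g_*$ and
$g$ have the same zeros.

\begin{lemma}
\label{lem:h}
Assume {\bf A1}--{\bf A4}. For every $\epsilon>0$ there is $h\in\cH$ such
that $g_h$ is integrable and
\[
\int_\rho^\infty\eta^{p-1}G(\eta)\{h'(\eta)\}^2d\eta\le C\epsilon .
\]
\end{lemma}

\begin{proof}
Let $w(\eta)=\{\eta^aG(\eta)\}^{1/2}$ and $k_j=(a+t_j)/2$, so that
$0<k_1\le\eta w'/w\le k_2$. Let
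\begin{equation}
\label{eq:u}
u(\eta)=1-\epsilon\int_\rho^\eta\frac{dr}{r^{p-1}G(r)},\qquad\eta\ge\rho .
\end{equation}
The product $wu$ is positive at $\rho$ and, by {\bf A4}, eventually
negative. So there is a smallest $T\ge\rho$ with $(wu)'(T)\le0$. Since $wu$
is nondecreasing on $[\rho,T]$, we have $0<u(T)\le1$. Define
\[
h(\eta)=\begin{cases}
1 & 0\le\eta\le\rho,\\
u(\eta) & \rho\le\eta\le T,\\
u(T)w(T)/w(\eta) & \eta\ge T.
\end{cases}
\]
Then $h$ is nonincreasing and $wh$ is nondecreasing, so $h\in\cH$. For
$\eta\ge T$ we have $G_h(\eta)=G(T)u^2(T)(T/\eta)^a$. As $a>p$, $g_h$ is
integrable.

On $(\rho,T)$ the integrand in the lemma equals $-\epsilon u'$, so this
interval contributes at most $\epsilon$. On $(T,\infty)$ we have
$|h'|\le k_2h/\eta$, so the contribution is at most
\[
k_2^2\,G(T)u^2(T)T^a\int_T^\infty\eta^{p-3-a}d\eta
=\frac{k_2^2}{s}\,T^{p-2}G(T)u^2(T).
\]
Finally $(wu)'(T)\le0$ gives
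\[
\frac{k_1u(T)}{T}\le\frac{w'(T)}{w(T)}u(T)\le-u'(T)
=\frac{\epsilon}{T^{p-1}G(T)} .
\]
Thus $T^{p-2}G(T)u^2(T)\le\epsilon/k_1$, and the lemma holds with
$C=1+k_2^2/(k_1s)$.
\end{proof}

\subsection{Bounds on expectations}
The next lemma is the only estimate of a convolution that the main argument
needs.

\begin{lemma}
\label{lem:moment}
Assume {\bf A1}--{\bf A3}. There are constants $C$ and $V$ such that the
following hold for all $h\in\cH$.
\begin{enumerate}
\item $\int\|z\|^2f(z)g_h(x-tz)\,dz\le C\,G_h(\|x\|)$ for $\|x\|\ge\rho$
and $0<t\le1$.
\item $\int\|\theta-x\|^2f(x-\theta)g_h(\theta)\,d\theta\le V\,m(g_h|x)$
for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|x\|\ge\rho$ and put $\theta=x-tz$. If $\|\theta-x\|\le\|x\|/2$, then
$r_0\le\|x\|/2\le\|\theta\|\le2\|x\|$, and \eqref{eq:mono} and {\bf A3}
give
\begin{equation}
\label{eq:near}
C^{-1}G_h(\|x\|)\le g_h(\theta)\le C\,G_h(\|x\|).
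\end{equation}
So this region contributes at most $C\,E\|Z\|^2\,G_h(\|x\|)$ to the
integral in part 1.

In the remaining region, $\|z\|\ge\|\theta-x\|>r_0$ and
$\|\theta-x\|\ge\max(\|x\|,\|\theta\|)/3$. Since
$\|z\|^{-a}dz=t^{a-p}\|\theta-x\|^{-a}d\theta$ and $t^{a-p}\le1$, its
contribution is at most
\[
3^aL\int\frac{g_h(\theta)}{\max(\|x\|,\|\theta\|)^a}\,d\theta .
\]
The ball $\|\theta\|<r_0$ gives at most $C\|x\|^{-a}\le C\,G_h(\|x\|)$. For
$\|\theta\|\ge r_0$, we use the first half of \eqref{eq:mono} when
$\|\theta\|\le\|x\|$ and the second half when $\|\theta\|>\|x\|$ to get
\[
\frac{G_h(\|\theta\|)}{\max(\|x\|,\|\theta\|)^a}
\le G_h(\|x\|)\,\|\theta\|^{b-a}.
\]
This is integrable over $\|\theta\|\ge r_0$ because $a-b>p$, and part 1
follows.

If $\|x\|\ge\rho$, then \eqref{eq:near} and $P(\|Z\|\le r_0)\ge1/2$ give
\begin{equation}
\label{eq:lower}
m(g_h|x)\ge C^{-1}G_h(\|x\|),
\end{equation}
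so part 2 follows from part 1 with $t=1$. If $\|x\|<\rho$, put
$z=x-\theta$. For $\|z\|>2\rho$ we have $\rho\le\|\theta\|\le2\|z\|$, and
hence $g_h(\theta)\le C\|z\|^b$. Therefore the integral in part 2 is at
most
\[
4\rho^2m(g_h|x)+C\int_{\|z\|>2\rho}\|z\|^{b-a}dz .
\]
The last term is a finite constant, while
$m(g_h|x)\ge\min_{\|y\|\le\rho}m(g_*|y)>0$ by \eqref{eq:minorant}.
\end{proof}

\section{Admissibility}
\label{sec:adm}
We first note that $m(g|x)$ is finite almost everywhere. Indeed, its
integral over a ball $B$ is $\int g(\theta)P(\theta+Z\in B)\,d\theta$, and
at infinity this integrand is $O(\|\theta\|^{b-p-s})$. The exceptional
null set affects no risk function, and we ignore it.

Let $E_x$ denote expectation under the posterior density
$f(x-\theta)g(\theta)/m(g|x)$. Inside $E_x$ we write $h$ for
$h(\|\theta\|)$. Then $m(g_h|x)=m(g|x)E_x[h^2]$, and the posterior means
under $g$ and $g_h$ are
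\[
\delta_g(x)=E_x[\theta],\qquad
\delta_{g_h}(x)=E_x[\theta h^2]/E_x[h^2].
\]
Part 2 of Lemma \ref{lem:moment}, applied to the constant function $1$ and
to $h$, says that
\begin{equation}
\label{eq:V}
E_x\|\theta-x\|^2\le V,\qquad E_x[\|\theta-x\|^2h^2]\le V E_x[h^2].
\end{equation}
In particular $\|\delta_g(x)-x\|^2\le V$, so the risk $R(\theta,\delta_g)$
is bounded in $\theta$.

\begin{lemma}
\label{lem:cs}
Assume {\bf A1}--{\bf A3}. For $h\in\cH$ and almost all $x$,
\[
\|\delta_{g_h}(x)-\delta_g(x)\|^2\,m(g_h|x)
\le10V\int\{h(\|x\|)-h(\|\theta\|)\}^2f(x-\theta)g(\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $Y=\theta-\delta_g(x)$ and $\bar h=E_x[h]$. Since $E_x[Y]=0$,
\[
\{\delta_{g_h}(x)-\delta_g(x)\}E_x[h^2]=E_x[Yh^2]
=E_x[Y(h+\bar h)\cdot(h-\bar h)].
\]
By \eqref{eq:V}, $E_x\|Y\|^2\le V$ and $E_x[\|Y\|^2h^2]\le4VE_x[h^2]$. Also
$\bar h^2\le E_x[h^2]$. Hence
\[
E_x[\|Y\|^2(h+\bar h)^2]\le2E_x[\|Y\|^2h^2]+2\bar h^2E_x\|Y\|^2
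\le10VE_x[h^2].
\]
The Cauchy--Schwarz inequality now gives
\[
\|\delta_{g_h}(x)-\delta_g(x)\|^2E_x[h^2]\le10VE_x[(h-\bar h)^2]
\le10VE_x[\{h-h(\|x\|)\}^2].
\]
Multiplying by $m(g|x)$ completes the proof.
\end{proof}

Our main result is the following.

\begin{thm}
\label{thm:main}
Under {\bf A1}--{\bf A4}, the generalized Bayes estimator $\delta_g$ is
admissible.
\end{thm}

Before proving it, we show that it contains the theorem of \citet{MT2006}.
In their setting $f$ is spherically symmetric and
$g(\theta)=G(\|\theta\|_d)$, where $\|\theta\|_d^2=\sum_jd_j^2\theta_j^2$
and $d_1\ge\cdots\ge d_p\ge1$. The function $G$ is positive on
$(0,\infty)$; we would need only $G\ge0$, with $G>0$ near $0$ and infinity
and $m(g|x)>0$. They fix a positive, decreasing, continuously
differentiable, integrable function $\beta$ on $(0,\infty)$ such that
$\beta(t\eta)/\beta(\eta)\to1/t$ as $\eta\to\infty$ for each $t>0$, and put
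\[
H_1(\eta)=\frac{1}{B(\eta)}\int_\eta^\infty e^{\eta-r}\beta(r)\,dr,
\qquad B(\eta)=\int_\eta^\infty\beta(r)\,dr .
\]
Their assumptions include the following.
\begin{description}
\item[F1] $f(z)\le L\|z\|^{-p-s}$ for all large $\|z\|$.
\item[G1] $G$ is continuously differentiable on $(0,\infty)$, and
$t_1\le\eta G'(\eta)/G(\eta)\le t_2$ for all large $\eta$.
\item[G2] $\int_1^\infty\eta^{p-1}G(\eta)\,d\eta=\infty$, and
$\int_1^\infty\eta^{p-1}G(\eta)H_1^\gamma(\eta)\,d\eta<\infty$ for some
$0<\gamma\le2$.
\item[G3] $\eta G'(\eta)/G(\eta)\to t_0>1-p$ as $\eta\to0$.
\end{description}

\begin{corollary}
\label{cor:MT}
Let $g(\theta)=G(\|\theta\|_d)$, and assume {\bf F1}, {\bf G1}, {\bf G2}
and {\bf G3}. Then $\delta_g$ is admissible in each of the following cases.
\begin{enumerate}
\item $t_2<2-p$ and $s>2+\max(1,\,1+\gamma-t_1-p)$.
\item $t_2\ge2-p$ and $s>2+\max(1,\,3-t_1-p,\,t_2)$.
\end{enumerate}
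\end{corollary}

Theorem 3.1 of \citet{MT2006} is this statement with additional hypotheses.
These are an integrability condition {\bf FG1} and, in case 2, a sign
condition {\bf G1$'$}, bounds $t_3\le\eta G''/G'\le t_4$
({\bf G1$''$}), and $s>2+\max(2-t_3-p,\,t_4)$.

\begin{proof}
In both cases $s>3$, $s>2-p-t_1$ and $s>2+t_2$; in case 1 the last
inequality follows from $t_2<2-p\le1$. So {\bf A1} and {\bf A2} hold for a
large $r_0$.

Since $\|\theta\|\le\|\theta\|_d\le d_1\|\theta\|$, {\bf G1} shows that
$G(\|\theta\|_d)/G(\|\theta\|)$ lies between two positive constants for
$\|\theta\|\ge r_0$. By {\bf G3}, $\eta^{p-1}G(\eta)$ is increasing near
$0$, and hence bounded there. Thus $g$ is locally integrable and {\bf A3}
holds.

For large $\eta$,
\[
H_1(\eta)\ge\frac{\beta(\eta+1)}{eB(\eta)}\ge\frac{\beta(2\eta)}{eB(\eta)}
\ge\frac{\beta(\eta)}{3eB(\eta)}=-\frac{1}{3e}\{\log B(\eta)\}' .
\]
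As $B(\eta)\to0$, we get $\int_{r_0}^\infty H_1\,d\eta=\infty$. Moreover
$H_1\le1$, so $H_1^2\le H_1^\gamma$ and
\[
2H_1(\eta)\le\eta^{p-1}G(\eta)H_1^\gamma(\eta)+\frac{1}{\eta^{p-1}G(\eta)} .
\]
The first term on the right is integrable by {\bf G2}. Therefore the second
is not, which is {\bf A4}.
\end{proof}

For the priors that motivated \citet{MT2006}, the moment condition can be
weakened. Let $\Log_i$ denote the $i$ times iterated logarithm, with
$\Log_0(c)=c$.

\begin{corollary}
\label{cor:harmonic}
Let $-p<k\le2-p$, let $n\ge0$ be an integer, and let $\Log_n(c)>0$. Assume
{\bf A1} with $s>2+\max(k,0)$. Then $\delta_g$ is admissible for
\[
g(\theta)=\|\theta\|_d^{k}\prod_{i=1}^n\Log_i(\|\theta\|_d+c).
\]
\end{corollary}

\begin{proof}
Write $g(\theta)=G(\|\theta\|_d)$. Then $\eta G'(\eta)/G(\eta)\to k$ and
$2-p-s<k<s-2$, so {\bf A2} holds for a large $r_0$. Since $k>-p$, $g$ is
locally integrable, and {\bf A3} follows as above. For $\eta\ge1$,
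$\{\eta^{p-1}G(\eta)\}^{-1}$ is at least the derivative of
$\Log_{n+1}(\eta+c)$, which gives {\bf A4}.
\end{proof}

Thus for $p\ge2$ the condition $s>3$ of \citet{MT2006} is lowered to $s>2$.
This covers the multivariate $t$ distribution with any number $s>2$ of
degrees of freedom. The value $s=2$ cannot be allowed. For $p=2$,
$g\equiv1$ and two degrees of freedom, $\delta_g(X)=X$ has infinite risk
and is dominated by a constant.

Assumption {\bf A4} cannot be weakened either. \citet{Brown1971} showed
that, for standard normal $f$, $Q=I$ and spherically symmetric $g$, the
estimator $\delta_g$ is inadmissible if
$\int_{\|x\|>1}\|x\|^{2-2p}\{m(g|x)\}^{-1}dx<\infty$. By \eqref{eq:lower}
with $h\equiv1$, this happens whenever {\bf A2} and {\bf A3} hold and
{\bf A4} fails.

It remains to prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\epsilon>0$, take $h$ from Lemma \ref{lem:h} and put
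\[
\Delta=\int\|\delta_{g_h}(x)-\delta_g(x)\|_Q^2\,m(g_h|x)\,dx .
\]
Integration along the segment from $\theta$ to $\theta+z$ and the
Cauchy--Schwarz inequality give, for $z\ne0$,
\[
\{h(\|\theta+z\|)-h(\|\theta\|)\}^2
\le\|z\|^2\int_0^1\{h'(\|\theta+tz\|)\}^2dt .
\]
Insert this in Lemma \ref{lem:cs} with $x=\theta+z$, and change variables
from $\theta$ to $y=\theta+tz$. Since $h'=0$ on $[0,\rho)$,
\begin{align*}
\Delta
&\le C\int_{\|y\|\ge\rho}\{h'(\|y\|)\}^2
\int_0^1\!\int\|z\|^2f(z)g(y-tz)\,dz\,dt\,dy\\
&\le C\int_{\|y\|\ge\rho}\{h'(\|y\|)\}^2G(\|y\|)\,dy\;\le\;C\epsilon .
\end{align*}
The second inequality is part 1 of Lemma \ref{lem:moment} for the constant
function $1\in\cH$, and the third is Lemma \ref{lem:h} in polar
coordinates.

Now suppose that $R(\theta,\delta)\le R(\theta,\delta_g)$ for all $\theta$.
By convexity of the loss we may take $\delta$ to be nonrandomized. For any
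estimator $\tilde\delta$, its Bayes risk
$r(\tilde\delta)=\int R(\theta,\tilde\delta)g_h(\theta)\,d\theta$ satisfies
\[
r(\tilde\delta)=r(\delta_{g_h})
+\int\|\tilde\delta-\delta_{g_h}\|_Q^2\,m(g_h|x)\,dx ,
\]
because $\delta_{g_h}$ is the posterior mean under $g_h$. Since $g_h$ is
integrable and $\delta_g$ has bounded risk,
$r(\delta)\le r(\delta_g)<\infty$. Hence
$\int\|\delta-\delta_{g_h}\|_Q^2\,m(g_h|x)\,dx\le\Delta$. By
\eqref{eq:minorant} and the triangle inequality,
\[
\int\|\delta-\delta_g\|_Q^2\,m(g_*|x)\,dx
\le\int\|\delta-\delta_g\|_Q^2\,m(g_h|x)\,dx\le4\Delta\le C\epsilon .
\]
The left side does not depend on $\epsilon$, so it is zero. As
$m(g_*|x)>0$, we conclude that $\delta=\delta_g$ almost everywhere. The two
risk functions therefore coincide, and $\delta_g$ is admissible.
\end{proof}

\end{document}
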